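\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{mycoro}[mytheo]{Corollary}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give short, mutually independent proofs of Young's $GL_3$ spectral large sieve inequality and of his bound for bilinear forms with $GL_3$ Kloosterman sums. Both come out in sharper form, and the large sieve needs no trace formula.
\end{abstract}
\title[The $GL_3$ spectral large sieve]{Short proofs of the $GL_3$ spectral large sieve and of a bilinear bound for Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
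\maketitle

\section{Introduction}
A large sieve inequality measures how close the Hecke eigenvalues in a family of automorphic forms come to being orthogonal. The usual route to one passes through the Bruggeman-Kuznetsov formula, and ends with the estimation of Kloosterman sums and integral transforms. On $GL_3$ both of these objects are complicated. The purpose of this paper is to show that, for a spectral window of bounded size, neither is needed.

We use the notation of \cite{Blomer} and \cite{Young}. Let $\phi_j$ run over an orthogonal basis of Hecke-Maass cusp forms for $SL_3(\mz)$, with spectral parameters $\nu_1,\nu_2$ and Hecke eigenvalues $\lambda_j(m,n)$, and put $R_j=\operatorname{Res}_{s=1}L(s,\phi_j\times\overline{\phi_j})$. Given $T_1,T_2\geq1$, write
\[
T=T_1+T_2,\qquad V=T_1T_2(T_1+T_2),
\]
and let $\mathcal F$ be the finite set of $j$ for which $\nu_1=iT_1+O(1)$ and $\nu_2=iT_2+O(1)$. Implied constants may depend on the size of this window. The $\ell^2$ norm of a sequence $a$ is written $\|a\|$.

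\begin{mytheo}\label{thm:sieve}
For all $T_1,T_2,N\geq1$ and all complex numbers $a_n$,
\begin{equation}\label{eq:sieve}
\sum_{j\in\mathcal F}\frac1{R_j}\Big|\sum_{n\leq N}a_n\lambda_j(n,1)\Big|^2\ll\big(V\log(2N)+TN\big)\|a\|^2.
\end{equation}
The logarithm may be omitted if $a_n$ is supported on $N/2<n\leq N$.
\end{mytheo}

Young \cite[Theorem 1.1]{Young}, improving on Blomer \cite{Blomer}, obtained the factor $(V+T_1T_2N^{3/2})^{1+\varepsilon}$ on the right. Since $T\leq2T_1T_2$, Theorem \ref{thm:sieve} contains his result in every range, including windows that meet the walls of the Weyl chamber. Blomer and Buttcane \cite{BB} proved a sharp bound for a dyadic spectral region, and indicated that their method replaces $N^{3/2}$ by $N$ in Young's estimate. For $T_1\asymp T_2$ this gives $(T^3+T^2N)^{1+\varepsilon}$. All of these proofs rest on the $GL_3$ Bruggeman-Kuznetsov formula.

In \cite{Young2}, Young used the Blomer-Buttcane bound and the Rankin-Selberg functional equation to obtain $(T^5+N+T^2N^{2/3})^{1+\varepsilon}$ for $T_1\asymp T_2$. He asked whether the term $T^2N$ can be lowered to $TN$, noting that his $T^5$ would then become $T^4$. Theorem \ref{thm:sieve} does this for the cuspidal spectrum, which is the part his argument uses.

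The proof of Theorem \ref{thm:sieve} consists of Bessel's inequality, a count of lattice points in a ball, and the choice of one test function. The standard facts we quote are listed in Section \ref{section:facts}. The chief one is Stade's formula, which the earlier proofs also need in order to identify the weights $R_j^{-1}$.

Young deduced his large sieve from an estimate for Kloosterman sums, which he designates as his main result. We have no need of it for Theorem \ref{thm:sieve}, but it too has a short proof. The sum in question is
\begin{equation}\label{eq:Sdef}
S(1,m,n,1;D_1,D_2)=\sum e\Big(\frac{B_1+n(Y_1D_2-Z_1B_2)}{D_1}+\frac{mB_2+Y_2D_1-Z_2B_1}{D_2}\Big),
\end{equation}
taken over $B_i,C_i$ modulo $D_i$ $(i=1,2)$ subject to
\begin{equation}\label{eq:conditions}
(B_i,C_i,D_i)=1,\qquad D_1C_2+B_1B_2+C_1D_2\equiv0\pmod{D_1D_2},
\end{equation}
where $Y_iB_i+Z_iC_i\equiv1\pmod{D_i}$; see \cite[Section 4]{BFG}. For finitely supported sequences $\alpha,\beta$ and for $X_1,X_2\geq1$, set
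\[
\mathcal S=\sum_{\substack{D_1\leq X_1\\ D_2\leq X_2}}\Big|\sum_{m,n}\alpha_m\beta_nS(1,m,n,1;D_1,D_2)\Big|,\qquad
Q(\beta,X)=\sum_{c\leq X}\ \sumstar_{t\bmod c}\Big|\sum_n\beta_ne\Big(\frac{tn}c\Big)\Big|^2,
\]
where the star means $(t,c)=1$.

\begin{mytheo}\label{thm:bilinear}
With $X_0=\min(X_1,X_2)$, we have
\begin{equation}\label{eq:bilinear}
\mathcal S\leq(X_1+X_2)\sum_{f\leq X_0}Q(\alpha,X_2/f)^{1/2}Q(\beta,X_1/f)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:bilinear2}
\mathcal S\leq2X_1X_2\,Q(\alpha,X_2)^{1/2}Q(\beta,X_1)^{1/2}.
\end{equation}
\end{mytheo}

Theorem 1.2 of \cite{Young} is the bound $\mathcal S\ll(X_1X_2)^{1+\varepsilon}M(\alpha)^{1/2}M(\beta)^{1/2}$, where\footnote{In $M(\alpha)$ one interchanges $X_1$ and $X_2$, as is done in the proof and in Corollary 1.3 of \cite{Young}. The arbitrary weights $|\gamma_{D_1,D_2}|\leq1$ used there are equivalent to our absolute values.}
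\[
M(\beta)=\sum_{q\leq X_0}\sum_{d|q}\frac dq\sum_{\substack{c\leq X_1/q\\(c,q)=1}}\ \sumstar_{t\bmod c}\Big|\sum_{(n,q)=d}\beta_ne\Big(\frac{tn}c\Big)\Big|^2 .
\]
The term $q=1$ alone is $Q(\beta,X_1)$, so \eqref{eq:bilinear2} implies that theorem, and without the $\varepsilon$. Inserting the classical inequality $Q(\beta,X)\leq(X^2+N)\|\beta\|^2$ \cite[Theorem 7.11]{IK} into \eqref{eq:bilinear} and summing over $f$ gives

\begin{mycoro}
If $\alpha$ and $\beta$ are supported on $[1,N]$, then
\[
\mathcal S\ll\Big(X_1X_2(X_1+X_2+N)+(X_1+X_2)^2N^{1/2}\log(2X_0)\Big)\|\alpha\|\,\|\beta\|.
\]
\end{mycoro}

Remark. This contains \cite[Theorem 1]{BB}, which has $X_0^{1/2}$ in place of the logarithm. The proof there uses a decomposition of \eqref{eq:Sdef} with more than twenty auxiliary variables, and the proof in \cite{Young} uses a long case analysis modulo prime powers. Ours uses one linear change of variables and never factors the moduli into primes.

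\section{Acknowledgments}
Several of the ideas below are borrowed. Bounding Fourier coefficients by Parseval's identity on a strip, and then counting how often the strip covers the quotient, is classical for a single form on $GL_2$; see \cite[Lemma 2.10 and Theorem 3.2]{Iwaniec}. The closest predecessor in higher rank that I know of is Venkatesh \cite{Venkatesh}, who derived a $GL_n$ large sieve in the level aspect from the geometry of fundamental domains. Duality is also the starting point of \cite{DK} and \cite{Young2}. Brumley and Templier \cite{BT} used Stade's formula to obtain lower bounds for Whittaker functions.

Lemma \ref{lemma:formula} is, up to sign conventions, a special case of a formula of K{\i}ral and Nakasuji \cite[(1.2), (1.3)]{KN}. They obtain it by parametrizing double cosets, while we verify it directly from \eqref{eq:Sdef}. The use of Cauchy's inequality and completion in Section \ref{section:bilinear} follows the treatment of coprime moduli in \cite{Young}, and appears also in \cite{BB}.

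\section{Heuristic remarks}
This section is only motivation, and nothing in it is used later.

\subsection{The $GL_2$ case}
Take Maass forms on $SL_2(\mz)$ with $t_j=T+O(1)$. By duality, a large sieve inequality is a mean square bound for the Fourier coefficients of a linear combination $F$ of these forms. On the range $y\asymp T$ their Whittaker functions all correlate with one another, and have squared norm about $1/T$. Hence the coefficients of $F$ with $n\asymp N$ can be read off from the strip $0\leq x\leq1$, $y\asymp T/N$, at the cost of a factor $T$. This strip covers each point of the modular surface $O(1+N/T)$ times. The outcome is the expected $T+N$.

\subsection{The $GL_3$ case}
Suppose $T_1\asymp T_2$. The cost is now $T^3$, and the strip becomes the region $y_1\asymp T$, $y_2\asymp T/N$. Its volume is $N^2/T^4$, so it covers the quotient too often when $N$ is large. However, the relevant Fourier mode is orthogonal to its translates under the upper left copy of $SL_2(\mz)$. Overlaps caused by that subgroup therefore cost nothing, and we need only count bottom rows of matrices. There are $O(1+N/T^2)$ of these, which leads to $T^3+TN$.

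\section{A preliminary arithmetical result}
Let $S(a,b;c)$ be the classical Kloosterman sum.

\begin{mylemma}\label{lemma:formula}
We have
\begin{equation}\label{eq:formula}
S(1,m,n,1;D_1,D_2)=\sum_{\substack{fd_1=D_1\\ fd_2=D_2}}f\sum_{\substack{x,y\bmod f\\ xy\equiv1\bmod f\\ d_2\equiv yd_1\bmod f}}S\Big(n,\frac{d_2-yd_1}f;d_1\Big)S\Big(m,\frac{d_1-xd_2}f;d_2\Big).
\end{equation}
\end{mylemma}

\begin{proof}
Fix $B_2$. The congruence in \eqref{eq:conditions} says that $D_1$ divides $B_1B_2+C_1D_2$ and that $C_2\equiv-(B_1B_2+C_1D_2)/D_1\pmod{D_2}$. The corresponding term of \eqref{eq:Sdef} does not depend on the choice of $(Y_i,Z_i)$, since two choices differ modulo $D_i$ by a multiple of $(C_i,-B_i)$. It depends on $B_1$ and $C_1$ only modulo $D_1$. For $C_1$ this is clear, and for $B_1$ one replaces $(B_1,C_2,Y_2)$ by $(B_1+D_1,C_2-B_2,Y_2+Z_2)$.

Put $f=(B_2,D_2)$, $B_2=fu$ and $D_2=fd_2$. By \eqref{eq:conditions} we have $(C_2,f)=1$ and $f\mid D_1C_2$, so we may write $D_1=fd_1$. Choose $v,w$ with $uv+d_2w=1$, and make the unimodular substitution
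\[
B_1=vr+d_2s,\qquad C_1=wr-us\qquad(r,s\bmod D_1).
\]
Then $B_1B_2+C_1D_2=fr$. Thus $r=-d_1x$ with $x$ running modulo $f$, and we may take $C_2=x$. The coprimality conditions become $(x,f)=(s,d_1)=1$.

Choose $y,g$ with $xy+fg=1$. Since $vgB_2+yC_2=1-gwD_2$, we may take $Y_2=vg$ and $Z_2=y$. Reducing $Y_1B_1+Z_1C_1\equiv1$ modulo $d_1$ gives $Y_1d_2-Z_1u\equiv\overline s\pmod{d_1}$. Moreover,
\[
B_1=d_2s-d_1vx,\qquad Y_2D_1-Z_2B_1=d_1v-d_2sy.
\]
The term in \eqref{eq:Sdef} is therefore
\[
e\Big(\frac{n\overline s}{d_1}+\frac{s(d_2-yd_1)}{fd_1}\Big)\,e\Big(\frac{mu}{d_2}+\frac{v(d_1-xd_2)}{fd_2}\Big).
\]
The shift $s\mapsto s+d_1$ shows that the sum over $s$ vanishes unless $f\mid d_2-yd_1$. In that case it is $f$ times the first Kloosterman sum in \eqref{eq:formula}, and we also have $f\mid d_1-xd_2$. Since $v\equiv\overline u\pmod{d_2}$, the sum over the reduced residues $u$ modulo $d_2$ gives the second Kloosterman sum.
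\end{proof}

\section{Proof of Theorem \ref{thm:bilinear}}\label{section:bilinear}
Insert \eqref{eq:formula} into $\mathcal S$, and for each $f$ apply Cauchy's inequality to the sum over $(d_1,d_2,y)$. This gives $\mathcal S\leq\sum_{f\leq X_0}fS_1(f)^{1/2}S_2(f)^{1/2}$, where
\[
S_1(f)=\sum_{\substack{d_1\leq X_1/f\\ d_2\leq X_2/f}}\ \sumstar_{\substack{y\bmod f\\ d_2\equiv yd_1\bmod f}}\Big|\sum_n\beta_nS\Big(n,\frac{d_2-yd_1}f;d_1\Big)\Big|^2,
\]
and $S_2(f)$ is the same expression with the indices $1,2$ interchanged and with $\alpha,x$ in place of $\beta,y$.

Fix $d_1$ and an integer $k$. The congruence $(d_2-yd_1)/f\equiv k\pmod{d_1}$ forces $d_2\equiv kf\pmod{d_1}$, and then $y\equiv(d_2-kf)/d_1\pmod f$. So it holds for at most $1+X_2/(fd_1)$ pairs $(d_2,y)$. By orthogonality of additive characters,
\[
\sum_{k\bmod d_1}\Big|\sum_n\beta_nS(n,k;d_1)\Big|^2=d_1\sumstar_{t\bmod d_1}\Big|\sum_n\beta_ne\Big(\frac{tn}{d_1}\Big)\Big|^2.
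\]
As $d_1+X_2/f\leq(X_1+X_2)/f$, we obtain $fS_1(f)\leq(X_1+X_2)Q(\beta,X_1/f)$. Symmetrically, $fS_2(f)\leq(X_1+X_2)Q(\alpha,X_2/f)$. This proves \eqref{eq:bilinear}. Then \eqref{eq:bilinear2} follows, because $Q$ is nondecreasing in $X$ and $(X_1+X_2)X_0\leq2X_1X_2$. \qed

\section{Bounds on Fourier coefficients}
We now turn to Theorem \ref{thm:sieve}. The preceding two sections play no part in its proof.

Let $\Gamma=SL_3(\mz)$. The points of $\mathcal H=GL_3(\mr)/O_3(\mr)\mr^\times$ are represented by
\[
z=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix}\begin{pmatrix}y_1y_2&&\\&y_1&\\&&1\end{pmatrix},\qquad y=(y_1,y_2)\in\mr_{>0}^2.
\]
The invariant measure is $dz=dx\,d^*y$, where $d^*y=(y_1y_2)^{-3}dy_1dy_2$. Put $h(z)=h(y)=y_1^2y_2$. Comparing determinants and lengths of bottom rows shows that
\begin{equation}\label{eq:height}
h(\gamma z)=h(z)\,|vz|^{-3},\qquad\text{where $v$ is the bottom row of $\gamma\in\Gamma$.}
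\end{equation}
For a continuous function $F\in L^2(\Gamma\backslash\mathcal H)$, define
\[
F_n(y)=\int_{[0,1]^3}F(z)e(-x_1-nx_2)\,dx.
\]

\begin{mylemma}\label{lemma:Bessel}
Let $C\geq1$, and let $\Omega\subset\mr_{>0}^2$ be a measurable set such that $h(y)\leq Ch(y')$ for all $y,y'\in\Omega$. Then
\[
\sum_{n\in\mz}\int_\Omega|F_n(y)|^2d^*y\ll_C\|F\|^2\,\sup_{y\in\Omega}\Big(1+\frac1{y_1}\Big)\Big(1+\frac1{y_1y_2}\Big).
\]
\end{mylemma}

\begin{proof}
Let $P\subset\Gamma$ be the group of matrices with bottom row $(0,0,1)$, and let $U\subset P$ be the upper triangular unipotent subgroup. For a column $u\in\mr^2$, the matrix $\tau_u=\left(\begin{smallmatrix}I_2&u\\0&1\end{smallmatrix}\right)$ acts on $\mathcal H$ by adding $u$ to $(x_3,x_1)$. For a row $k\in\mz^2$, put
\[
G_k(z)=\int_{\mr^2/\mz^2}F(\tau_uz)e(-ku)\,du,\qquad G=G_{(0,1)}.
\]
The function $e(-x_1)G(z)$ is independent of $x_1$ and $x_3$, and its Fourier coefficients in $x_2$ are the $F_n(y)$. Hence
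\begin{equation}\label{eq:Parseval}
\sum_n|F_n(y)|^2=\int_{[0,1]^3}|G(z)|^2dx.
\end{equation}
If $\gamma=\left(\begin{smallmatrix}A&*\\0&1\end{smallmatrix}\right)\in P$, then $\tau_u\gamma=\gamma\tau_{A^{-1}u}$, and so $G(\gamma z)=G_{(0,1)A}(z)$. Distinct cosets $U\gamma$ give distinct rows $(0,1)A$. By Bessel's inequality on $\mr^2/\mz^2$,
\begin{equation}\label{eq:Bessel}
\sum_{\gamma\in U\backslash P}|G(\gamma z)|^2\leq\int_{\mr^2/\mz^2}|F(\tau_uz)|^2du.
\end{equation}

Let $Z$ be the union of the $P$-translates of $\{z:y\in\Omega\}$. It is stable under $P$ and under every $\tau_u$. We integrate \eqref{eq:Bessel} over $P\backslash Z$. The average over $u$ can then be dropped, because an integral over $P\backslash\mathcal H$ is half the integral over $(x_3,x_1)\in\mr^2/\mz^2$, $y_1>0$, and $x_2+iy_2$ in a fundamental domain for $SL_2(\mz)$. Together with \eqref{eq:Parseval}, this gives
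\[
\sum_n\int_\Omega|F_n|^2d^*y\leq\int_{U\backslash Z}|G|^2dz\leq\int_{P\backslash Z}|F|^2dz=\int_{\Gamma\backslash\mathcal H}|F(z)|^2m(z)\,dz,
\]
where $m(z)=\#\{\gamma\in P\backslash\Gamma:\gamma z\in Z\}$.

The function $m$ is $\Gamma$-invariant, and it vanishes unless the orbit of $z$ contains a point with $y\in\Omega$. So it suffices to bound it at such points. A coset $P\gamma$ is determined by the bottom row $v=(a,b,c)$ of $\gamma$. Since $h$ is $P$-invariant, $\gamma z\in Z$ implies $h(z)\leq Ch(\gamma z)$. By \eqref{eq:height}, the vector
\[
vz=\big(ay_1y_2,\ (ax_2+b)y_1,\ ax_3+bx_1+c\big)
\]
then has length at most $C^{1/3}$. This leaves $O_C(1+(y_1y_2)^{-1})$ choices of $a$, then $O_C(1+y_1^{-1})$ choices of $b$, and then $O_C(1)$ choices of $c$.
\end{proof}

\section{Whittaker functions}
\subsection{Standard facts}\label{section:facts}
Let $W_j(y)$ be the Whittaker function of $\phi_j$, normalized as $\widetilde W_{\nu_1,\nu_2}$ in \cite[Section 2]{Blomer}. Let $(\mu_1,\mu_2,\mu_3)=(2\nu_1+\nu_2,\nu_2-\nu_1,-\nu_1-2\nu_2)$ be its Langlands parameters. We quote the following.

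\smallskip
(i) We have $\lambda_j(n,1)=\overline{\lambda_j(1,n)}$, and $\phi_j$ can be scaled so that, for $n\geq1$,
\begin{equation}\label{eq:Fourier}
(\phi_j)_n(y)=\frac{\lambda_j(1,n)}nW_j(y_1,ny_2),\qquad\|\phi_j\|^2\asymp R_j.
\end{equation}
See \cite[Chapter 6 and Theorem 9.3.11]{Goldfeld} and \cite[Lemma 1]{Blomer}.

\smallskip
(ii) Either all the $\mu_a$ are purely imaginary, or they are a permutation of $\rho+it$, $-\rho+it$, $-2it$ with $\rho,t$ real \cite[Section 2]{Blomer}. In the latter case $|\rho|\leq2/5$, by \cite{LRS}.

\smallskip
(iii) Stade's formula (\cite{Stade}, in the form \cite[Proposition 2]{Blomer}) states that if $\phi_j,\phi_k$ have Langlands parameters $\mu,\mu'$, then
\begin{equation}\label{eq:Stade}
\int_{\mr_{>0}^2}\overline{W_j}W_kh^sd^*y=\frac{\pi^{3-3s}}{4\Gamma(3s/2)g(\mu)g(\mu')}\prod_{a,b=1}^3\Gamma\Big(\frac{s+\mu_a+\overline{\mu_b'}}2\Big),
\end{equation}
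where $g(\mu)=\prod_{a<b}|\Gamma(\frac12+\frac i2\Im(\mu_a-\mu_b))|$. The integral converges absolutely for $s\geq1$, for instance by (ii) and \cite[Proposition 1]{Blomer}.

\smallskip
(iv) The function $e(x_1+x_2)W_j(y)$ is an eigenfunction of the Laplacian \cite[Section 6.1]{Goldfeld}. In terms of $w=W_j/(y_1y_2)$ and $r_i=\log y_i$, this reads
\begin{equation}\label{eq:Laplace}
\mathcal Lw=\big(4\pi^2(y_1^2+y_2^2)-\kappa\big)w,\qquad\mathcal L=\partial_{r_1}^2-\partial_{r_1}\partial_{r_2}+\partial_{r_2}^2,
\end{equation}
where $\kappa=-\frac12(\mu_1^2+\mu_2^2+\mu_3^2)$. This number is real, and it is $O(T^2)$ for $j\in\mathcal F$.

\subsection{A common test function}
We need one function that correlates with every $W_j$ in the window. Any one of them will do, after weighting and truncation.

\begin{mylemma}\label{lemma:test}
Suppose that $\mathcal F$ is nonempty. There are a measurable set $\mathcal R\subset\mr_{>0}^2$, on which $h(y)\asymp V$ and $1\ll y_1\ll T$, and a function $\Psi$ on $\mathcal R$, such that
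\[
\int_{\mathcal R}|\Psi|^2d^*y\ll1\qquad\text{and}\qquad\Big|\int_{\mathcal R}W_j\Psi\,d^*y\Big|\gg V^{-1/2}\quad\text{for all }j\in\mathcal F.
\]
\end{mylemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:size}
\Big|\int\overline{W_j}W_kh^sd^*y\Big|\asymp V^{s-1}\qquad(j,k\in\mathcal F,\ s=1,2,3).
\end{equation}
Let $(t_1,t_2,t_3)=(2T_1+T_2,T_2-T_1,-T_1-2T_2)$, so that $\mu_a$ and $\mu_a'$ are both $it_a+O(1)$. Put $q_a=\prod_b(1+|t_a-t_b|)$, and note that $q_1q_2q_3\asymp V^2$. By (ii), the arguments of the gamma functions in \eqref{eq:Stade} have real parts in a fixed compact subset of $(0,\infty)$. There Stirling's formula gives $|\Gamma(\sigma+it)|\asymp(1+|t|)^{\sigma-1/2}e^{-\pi|t|/2}$. The exponentials cancel against those from $g(\mu)g(\mu')$, leaving
\[
\prod_aq_a^{(s-1+\Re\mu_a+\Re\mu_a')/2}.
\]
Again by (ii), nonzero real parts occur as a pair $\pm\rho$, at indices $a,b$ with $t_a=t_b+O(1)$. For such indices $q_a\asymp q_b$, so the pair contributes a factor $\asymp1$. This proves \eqref{eq:size}.

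Now let $W$ be any one of the $W_j$ with $j\in\mathcal F$, and let $w=W/(y_1y_2)$. The form $\xi_1^2-\xi_1\xi_2+\xi_2^2$ is positive definite, so $\mathcal L|w|^2\geq2\Re(\overline w\mathcal Lw)$. By \eqref{eq:Laplace},
\[
8\pi^2(y_1^2+y_2^2)|w|^2\leq(\mathcal L+2\kappa)|w|^2.
\]
Fix $\chi\in C_c^\infty(\mr^2)$ with $\chi\geq0$ and $\chi(0)=1$, and integrate this inequality against $\chi(\eta r)h^2\,dr$, where $0<\eta\leq1$. Integration by parts moves $\mathcal L$ onto the weight, and $\mathcal L(\chi(\eta r)h^2)\ll h^2$ because $h^2=e^{4r_1+2r_2}$. Since $|w|^2dr=|W|^2d^*y$, Fatou's lemma as $\eta\to0$ gives
\[
\int(y_1^2+y_2^2)|W|^2h^2d^*y\ll T^2\int|W|^2h^2d^*y.
\]
Combining this with \eqref{eq:size}, we obtain
\begin{equation}\label{eq:moment}
\int\Big(\frac hV+\frac Vh+\frac{y_1^2+y_2^2}{T^2}\Big)|W|^2h^2d^*y\ll V.
\end{equation}

Let $\mathcal R$ be the set where the expression in parentheses is at most $K$. By \eqref{eq:moment}, the integral of $|W|^2h^2$ over the complement of $\mathcal R$ is $O(V/K)$. By Cauchy's inequality and \eqref{eq:size}, the integral of $\overline WW_jh^2$ over the complement is then $O(VK^{-1/2})$, uniformly in $K$ and in $j\in\mathcal F$. The complete integral has absolute value $\asymp V$. We may therefore fix a constant $K$ so large that
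\[
\Big|\int_{\mathcal R}\overline WW_jh^2d^*y\Big|\gg V\qquad(j\in\mathcal F).
\]
On $\mathcal R$ we have $h\asymp V$ and $y_1,y_2\ll T$, and consequently $y_1^2=h/y_2\gg V/T\geq1$. Take $\Psi=V^{-3/2}\overline Wh^2$. Then $\int_{\mathcal R}|\Psi|^2d^*y\ll V^{-1}\int|W|^2h^2d^*y\ll1$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:sieve}}
We may assume that $\mathcal F$ is nonempty. We shall show that for all $N\geq1$ and all complex numbers $b_j$,
\begin{equation}\label{eq:dual}
\sum_{N/2<n\leq N}\Big|\sum_{j\in\mathcal F}b_jR_j^{-1/2}\lambda_j(1,n)\Big|^2\ll(V+TN)\|b\|^2.
\end{equation}
Adding these bounds for $N,N/2,N/4,\dots$ gives the factor $V\log(2N)+TN$ for the full range $n\leq N$. A matrix and its adjoint have the same norm, so both assertions of the theorem follow.

Take $\mathcal R$ and $\Psi$ from Lemma \ref{lemma:test}, and put
\[
c_j=\int_{\mathcal R}W_j\Psi\,d^*y,\qquad F=\sum_{j\in\mathcal F}\frac{b_j}{c_jR_j^{1/2}}\,\phi_j.
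\]
The $\phi_j$ are orthogonal, $\|\phi_j\|^2\asymp R_j$, and $|c_j|^{-2}\ll V$. Hence $\|F\|^2\ll V\|b\|^2$. By \eqref{eq:Fourier},
\[
\sum_{j\in\mathcal F}b_jR_j^{-1/2}\lambda_j(1,n)=\int_{\mathcal R}nF_n(y_1,y_2/n)\Psi(y)\,d^*y.
\]
Apply Cauchy's inequality, and then substitute $y_2\mapsto ny_2$, which divides $d^*y$ by $n^2$. For $N/2<n\leq N$ this gives
\[
\Big|\sum_{j\in\mathcal F}b_jR_j^{-1/2}\lambda_j(1,n)\Big|^2\ll\int_\Omega|F_n(y)|^2d^*y,\qquad\Omega=\bigcup_{N/2<l\leq N}\{y:(y_1,ly_2)\in\mathcal R\}.
\]
On $\Omega$ we have
\[
h(y)\asymp\frac VN,\qquad\frac1{y_1}\ll1,\qquad\frac1{y_1y_2}=\frac{y_1}{h(y)}\ll\frac{TN}V.
\]
By Lemma \ref{lemma:Bessel}, the left side of \eqref{eq:dual} is therefore
\[
\ll\Big(1+\frac{TN}V\Big)\|F\|^2\ll(V+TN)\|b\|^2.
\]
This proves \eqref{eq:dual}, and with it Theorem \ref{thm:sieve}. \qed

\end{document}
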